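\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notations}[thm]{Notations}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\longto}{\longrightarrow}
\newcommand{\tensor}{\otimes}

\title[Nondiscreteness of $F$-thresholds: an elementary proof]
{An elementary proof of the nondiscreteness of $F$-thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Trivedi's theorem that, for every prime $p$ and every
$g>1$, there is a normal $\Q$-Gorenstein cone over a curve of genus $g$ in
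characteristic $p$ whose maximal ideal has a nondiscrete set of $F$-thresholds.

The original proof rests on the vector bundles which Gieseker obtained by
uniformizing a degenerating curve. Here they are replaced by an eigenvector of
one matrix and the Riemann-Hurwitz formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian ring of characteristic $p>0$, and let $I$ and $J$ be
proper ideals with $I\subseteq \mbox{Rad}(J)$. The $F$-threshold of $I$ at $J$,
defined in [MTW], is
$$c^J(I)=\lim_{e\to\infty}\frac{\max\{j\mid I^j\nsubseteq J^{[p^e]}\}}{p^e}.$$
Musta\c{t}\u{a}, Takagi and Watanabe asked the following (Question~2.11 of [MTW]).

\vspace{5pt}
{\bf Question}.\quad For a fixed nonzero ideal $I$, can the numbers $c^J(I)$
accumulate at a finite point as $J$ varies?
\vspace{5pt}

They cannot if $R$ is regular, $F$-finite and essentially of finite type over a
field ([BMS]), and discreteness passes to direct summands of such rings ([AHN]).
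Trivedi showed in [T] that they can for a two dimensional normal graded ring.
The purpose of this note is to prove her theorem by elementary means, in the
following form.

\begin{thm}\label{t1}
Let $p$ be a prime, let $g>1$, and let $k$ be an algebraic closure of
$\F_p((t))$. There is a nonsingular projective curve $X$ of genus $g$ over $k$
with the following property. The ring
$R=\oplus_{n\geq 0}H^0(X,\omega_X^{5n})$ is a two dimensional standard graded
normal $\Q$-Gorenstein domain, and for every $m\geq 0$ it has an
${\bf m}$-primary ideal $I_m$, generated by three elements of degree $1$, with
$$c^{I_m}({\bf m})=\frac32+\frac{g-1}{p^m d}.$$
Here ${\bf m}$ is the graded maximal ideal and $d=e_0(R,{\bf m})=10(g-1)$.
\end{thm}

Theorem~1.1 of [T] asserts this formula with $p^{m+m_0}$ in place of $p^m$, for
some $m_0\geq 0$ with $p^{m_0}<g$. We get it with $m_0=0$, and hence with any
$m_0$ by discarding the first $m_0$ ideals. (The second theorem of [T], on
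{\em reduction mod} $p$, is an independent result and is not discussed here.)

\begin{cor}\label{c1}
In the ring $R$, the numbers $\frac32+\frac1{10p^m}$, $m\geq 0$, are
$F$-thresholds of ${\bf m}$. So the set of $F$-thresholds of ${\bf m}$
accumulates at $3/2$ and fails the descending chain condition.
\end{cor}

The difficulty is to find, on one curve and for every $m$, a rank two bundle
whose $m^{th}$ Frobenius pull back is unstable by a fixed amount. In [T] these
bundles come from Gieseker's paper [G], where they are built from a
representation of the covering group of a totally degenerate stable curve. We
write them down as subsheaves of $\sO_X^{\oplus 2}$, starting from a map
$f:X\to\P^1$ all of whose ramification indices are $1$ modulo $p^{m+1}$. This
map is the composite of a fixed cover $X\to\P^1$, branched over four points, with
a rational function ramified at just those points. The main observation
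(Lemma~\ref{l2}) is that finding the rational function is a linear eigenvalue
problem, whose matrix has rank one modulo $t$. No uniformization, formal
geometry, Hilbert-Kunz density function or theory of Harder-Narasimhan
filtrations is needed.

Several ideas are taken from earlier work. The passage from a bundle to an ideal
with three generators, and the use of a pluricanonical ring, are from [T]. The
threshold computation in Lemma~\ref{l1} is a special case of results of Li [L]
and Trivedi-Watanabe [TrW], and the method goes back to Brenner [B]; we include
the few lines needed. The link between suitable rational functions and rank two
bundles destabilized by iterated Frobenius is due to Hoshi [Ho]. Wakabayashi
relates these objects to tame covers in [W1], and for odd $p$ counts them on a
general curve, through their moduli stack, in [W2]. Osserman [O] obtains
rational functions with prescribed ramification indices less than $p$ by letting
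two ramification points collide. Lemma~\ref{l2}, where the indices must be
arbitrarily large, uses the same degeneration, and also his way of excluding base
points. No result of these papers is assumed.

Section~2 lists the standard facts we use and reduces the theorem to the
construction of a bundle. Section~3 carries out the construction.

\section{Preliminaries}

Curves are nonsingular, projective and connected, over an algebraically closed
field of characteristic $p>0$. We write $F$ for the absolute Frobenius map, and
$e_P(f)$ for the ramification index at $P$ of a finite map of curves $f$. If all
the $e_P(f)$ are prime to $p$ then $f$ is separable and tame.

Besides Riemann-Roch, Serre duality and Riemann-Hurwitz (Chap.~IV of [H]), we use
three classical facts about a curve $X$ of genus $g$.
\begin{enumerate}
\item[(a)] A line bundle of degree at least $2g+1$ is very ample, and its section
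ring is generated in degree $1$ ([Mu1], Section~2).
\item[(b)] The group $\Pic^0(X)$ is divisible ([Mu2], Section~6). Hence every
line bundle of even degree is a square.
\item[(c)] For $n\geq 1$, the group of $n$-torsion elements of $\Pic^0(X)$ is the
Galois group of a connected \'etale cover of $X$, namely the pull back of the
\'etale part of multiplication by $n$ on the Jacobian ([S], Chap.~VI, \S2).
\end{enumerate}
Fact (c) is needed only for $p=2$.

\begin{notations}\label{n1}
For a curve $X$ of genus $g>1$, put $\sL=\omega_X^5$ and
$d=\deg\sL=10(g-1)$. Let $R=\oplus_{n\geq0}H^0(X,\sL^n)$, with graded maximal
ideal ${\bf m}$. As the section ring of an ample line bundle on $X$, it is a two
dimensional normal domain. It is standard graded by (a), and
$e_0(R,{\bf m})=d$. Its canonical module is $\oplus_n H^0(X,\omega_X\tensor\sL^n)$,
whose fifth reflexive power is $R(1)$. So $R$ is $\Q$-Gorenstein.
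\end{notations}

\begin{lemma}\label{l1}
Let $m\geq 0$ and let $V$ be a rank two bundle of even degree on $X$. Suppose
there is an exact sequence
$$0\longto L_1\longto F^{m*}V\longto L_2\longto 0,$$
where $L_1$, $L_2$ are line bundles with $\deg L_1-\deg L_2=2g-2$. Then $R$ has an
${\bf m}$-primary ideal $I$, generated by three elements of degree $1$, with
$c^I({\bf m})=3/2+(g-1)/(p^md)$.
\end{lemma}

\begin{proof}
By (b) we may twist $V$ so that $\det V=\sL^{-1}$. With $\epsilon=(g-1)/p^m$, we
then have
$$\deg L_1=-p^m(d/2-\epsilon),\qquad \deg L_2=-p^m(d/2+\epsilon).$$
Both degrees are at most $-4p^m(g-1)$, which is less than $p^m(1-2g)$. So a line
bundle of degree $1-2g$ has no nonzero map to $V$, as one sees by applying
$F^{m*}$. Thus $H^1(X,V^\vee(-P))$, which is dual to $\Hom(\omega_X^{-1}(-P),V)$,
vanishes for all $P\in X$, and $V^\vee$ is globally generated.

The triples of sections which fail to generate $V^\vee$ at a given point have
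codimension two, so a general triple generates $V^\vee$ everywhere. The kernel of
the resulting map $\sO_X^{\oplus3}\to V^\vee$ is $\det V=\sL^{-1}$. Its dual is a
sequence
$$0\longto V\longto\sO_X^{\oplus3}\xrightarrow{(h_1,h_2,h_3)}\sL\longto0.$$
The $h_i\in R_1$ have no common zero on $X$, so $I=(h_1,h_2,h_3)$ is
${\bf m}$-primary.

Let $q=p^e$ with $e\geq m$, and let $n\geq1$. Pull the last sequence back by
$F^e$ and tensor with $\sL^n$. Since $H^1(X,\sL^n)=0$, we get
$$(R/I^{[q]})_{q+n}\simeq H^1(X,F^{e*}V\tensor\sL^n).$$
The bundle on the right has a line bundle quotient of degree
$\delta=nd-q(d/2+\epsilon)$, whose kernel has larger degree. So its $H^1$ is
nonzero if $\delta<0$, and zero if $\delta>2g-2$. Now
${\bf m}^j\nsubseteq I^{[q]}$ if and only if $(R/I^{[q]})_j\neq0$. The largest
such $j$ is therefore $q(3/2+\epsilon/d)+O(1)$ as $q\to\infty$.
\end{proof}

\section{Nondiscreteness of $F$-thresholds}

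From now on $k$ is an algebraic closure of $\F_p((t))$, and $a=1+t$. We denote
the coordinate on $\P^1$ by $x$.

\begin{lemma}\label{l2}
Let $r$ and $s$ be positive integers prime to $p$. There is a finite map
$\varphi:\P^1\to\P^1$ over $k$ whose ramification index is $r$ at $1$ and $a$,
is $s$ at $0$ and $\infty$, and is $1$ at all other points.
\end{lemma}

\begin{proof}
Put $\Lambda=\F_p[[t]]$ and $u=x-1$, so that $u-t=x-a$. Let
$M\subset\Lambda[u]$ be the free $\Lambda$-module of polynomials of degree less
than $r$. For $A\in M$, let $T_0A$ and $T_tA$ be the remainders of $x^sA$ on
division by $u^r$ and by $(u-t)^r$, respectively. The operator $T_0$ is
multiplication by the unit $(1+u)^s$ of $\Lambda[u]/(u^r)$. So it is invertible
on $M$, and it fixes $u^{r-1}$.

\vspace{5pt}
\noindent{\bf Claim}.\quad There are $A\in M$ and $\lambda\in\Lambda$ with
$T_tA=\lambda T_0A$ and $A\equiv u^{r-1}\pmod t$.

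\vspace{5pt}
\noindent\underline{Proof of the claim}:\quad Modulo the ideal $(t^2,(u-t)^r)$ we
have $u^r\equiv rtu^{r-1}$, and hence $u^{r+1}\equiv0$. So, if $\gamma(A)$ is the
coefficient of $u^r$ in $(1+u)^sA$, then
$$T_tA\equiv T_0A+rt\,\gamma(A)\,u^{r-1}\pmod{t^2}\qquad\mbox{for all }A\in M.$$
Therefore $T_0^{-1}T_t=1+tN$, where $N$ is an endomorphism of $M$ with
\begin{equation}\label{e1}
NA\equiv r\,\gamma(A)\,u^{r-1}\pmod t.
\end{equation}
As $\gamma(u^{r-1})=s$, the characteristic polynomial of $N$ is $Z^{r-1}(Z-rs)$
modulo $t$. Since $rs\neq0$ in $\F_p$, Hensel's lemma gives an eigenvalue
$\nu\in\Lambda^\times$ of $N$. Choose an eigenvector $A\in M\setminus tM$. By
(\ref{e1}), $A=\nu^{-1}NA$ is a nonzero multiple of $u^{r-1}$ modulo $t$. Rescaling
$A$ and taking $\lambda=1+t\nu$ proves the claim.

\vspace{5pt}
Let $G=x^sA$, $B=T_0A$ and $\varphi=G/B$. Modulo $t$ we have $G\equiv x^su^{r-1}$
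and $B\equiv u^{r-1}$, so $G'B-GB'\equiv sx^{s-1}u^{2r-2}\not\equiv0$. Hence
$\varphi$ is nonconstant and separable.

Regard $G$ and $B$ as binary forms of degree $n=r+s-1$. By construction the
nonzero forms
$$G,\qquad B,\qquad G-B,\qquad G-\lambda B$$
vanish at $P=0,\infty,1,a$ to order at least $\rho_P=s,s,r,r$, respectively. Let
the greatest common divisor of the forms $G$ and $B$ have degree $b$, and order
$b_P$ at $P$. Then $\deg\varphi=n-b$, and $e_P(\varphi)\geq\rho_P-b_P$ at the four
points. As $\sum(\rho_P-1)=2n-2$, Riemann-Hurwitz gives
$$2(n-b)-2\ \geq\ \sum_{P\in\P^1}(e_P(\varphi)-1)\ \geq
\sum_{P\in\{0,\infty,1,a\}}(\rho_P-b_P-1)\ \geq\ 2n-2-b.$$
So $b=0$ and equality holds throughout, which is the assertion.
\end{proof}

\begin{lemma}\label{l3}
For every $g>1$ there are a curve $X$ of genus $g$ over $k$, a finite map
$\pi:X\to\P^1$, and integers $n_1,n_2$ prime to $p$, such that $e_P(\pi)=n_1$ for
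all $P$ above $1$ and $a$, $e_P(\pi)=n_2$ for all $P$ above $0$ and $\infty$, and
$\pi$ is unramified elsewhere.
\end{lemma}

\begin{proof}
Suppose $p$ is odd. Choose $\ell\in\{g,g+1\}$ prime to $p$, and let $X$ be the
nonsingular projective model of
$$y^2=z^{g+1-\ell}(z^\ell-1)(z^\ell-a).$$
The right side is squarefree of degree $2g+1$ or $2g+2$, so $X$ has genus $g$. The
map $\pi=z^\ell$ is as required, with $n_1=2$, and with $n_2=2g$ if $\ell=g$ and
$n_2=g+1$ if $\ell=g+1$.

Suppose $p=2$. Let $C$ be the nonsingular projective model of
$y^3=x(x-1)/(x-a)$. The triple cover $x:C\to\P^1$ is totally ramified over
$0,\infty,1,a$ and unramified elsewhere, so $C$ has genus $2$. On $C$ we have
$$y^3-1=(x-\sqrt a)^2/(x-a).$$
So, for a primitive cube root of unity $\zeta$, the function $(y-1)/(y-\zeta)$ has
divisor $2W-2W'$, where $W$ and $W'$ are the points $(\sqrt a,1)$ and
$(\sqrt a,\zeta)$. Since $C$ is not rational, $W-W'$ has order $2$ in $\Pic^0(C)$.
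This group has elements of every odd order, and it is divisible, so it has an
element of order $g-1$. By (c), $C$ has a connected abelian \'etale cover of degree
divisible by $g-1$, and hence an intermediate cover $X\to C$ of degree $g-1$. Then
$X$ has genus $g$, and the composite $\pi:X\to C\to\P^1$ is as required, with
$n_1=n_2=3$.
\end{proof}

\vspace{5pt}
\noindent\underline{Proof of Theorem~\ref{t1}}:\quad Take $X$ and $\pi$ as in
Lemma~\ref{l3}, and $R$ as in Notations~\ref{n1}. These do not depend on $m$. Fix
$m\geq0$ and put $q=p^m$. It is enough to construct a bundle $V$ satisfying the
hypothesis of Lemma~\ref{l1}.

Choose positive integers $r$, $s$ with $n_1r\equiv n_2s\equiv1\pmod{pq}$. Let
$\varphi$ be given by Lemma~\ref{l2}, and let $f=\varphi\circ\pi:X\to\P^1$. Every
ramification index of $f$ is $n_1r$, $n_2s$ or $1$. So $f$ is tame, and
$e_P(f)=1+q\delta_P$ with $\delta_P\geq 0$ divisible by $p$. For the divisor
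$D=\sum\delta_PP$, Riemann-Hurwitz reads
\begin{equation}\label{e2}
q\deg D-2\deg f=2g-2.
\end{equation}
The degree of $D$ is even: by (\ref{e2}) if $p$ is odd, and because each
$\delta_P$ is even if $p=2$.

For $P$ in the support of $D$, write $f(P)=(\alpha_P^q:\beta_P^q)$ with
$\alpha_P,\beta_P\in k$. Let $V$ be the kernel of the surjection
$$\sO_X^{\oplus2}\longto\sO_D,\qquad\mbox{given at $P$ by}\quad
(v_1,v_2)\mapsto\beta_Pv_1-\alpha_Pv_2.$$
This is a rank two bundle of even degree $-\deg D$. Since $F$ is flat, $F^{m*}V$
is the kernel of
$$\sO_X^{\oplus2}\longto\sO_{qD},\qquad\mbox{given at $P$ by}\quad
(v_1,v_2)\mapsto\beta_P^qv_1-\alpha_P^qv_2.$$

Let $L_1=f^*\sO_{\P^1}(-1)\subset\sO_X^{\oplus2}$ be the pull back of the
tautological subbundle. If $(v_1,v_2)$ generates $L_1$ near $P$ then
$f=(v_1:v_2)$ there, so $\beta_P^qv_1-\alpha_P^qv_2$ vanishes at $P$ to order
$e_P(f)>q\delta_P$. Hence $L_1\subset F^{m*}V$. The quotient $L_2$ is a line
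bundle, because it is a nonzero subsheaf of the line bundle
$\sO_X^{\oplus2}/L_1$. Finally $\deg L_1=-\deg f$ and $\deg L_2=\deg f-q\deg D$, so
$\deg L_1-\deg L_2=2g-2$ by (\ref{e2}). Lemma~\ref{l1} now gives the ideal $I_m$.
\hfill$\Box$

\begin{rmk}
As in [G], the curve $X$ belongs to a family which degenerates at $t=0$. In the
proof above the degeneration has only one job. It singles out an eigenvector of
$T_0^{-1}T_t$ for which $\varphi$ reduces to $x^s$, and is therefore separable.
\end{rmk}

\end{document}
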